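# Convergence to equilibrium for degenerate nonlinear Fokker–Planck equations with arbitrary drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every trajectory of the $L^1$ semigroup of $\partial_tu=\Delta\beta(u)-\operatorname{div}F(x,u)$ converges locally to a single equilibrium. The function $\beta$ is strictly increasing but may be arbitrarily degenerate. The flux need not be a gradient, confining, or continuous in $x$. Under confinement, nonnegative solutions converge in $L^1$. In particular, the $\omega$-limit sets in the invariance principle of Barbu and Röckner are single points. The proof combines the lattice structure of $L^1$ with Krylov's estimate.

## 1. Introduction

We study
$$\partial_tu=\Delta\beta(u)-\operatorname{div}F(x,u).\tag{1}$$

### Previous results

Barbu and Röckner [1] treat $F=D(x)b(u)u$ on $\mathbb R^d$, $d\ge3$, under the following assumptions.

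* (i) $\beta\in C^1$, $\beta'>0$ away from $0$, and $\mu_1\min(|r|^\nu,|r|)\le|\beta(r)|\le\mu_2|r|$ with $\nu>1-1/d$.
* (ii) $D=-\nabla\Phi\in L^\infty\cap W^{1,1}_{\rm loc}$, with integrability conditions on $\operatorname{div}D$. Moreover $\Phi\ge1$, $\Phi\to\infty$ at infinity, $\Phi^{-m}\in L^1$ for some $m\ge2$, and
$$\mu_2\Delta\Phi\le b_0|\nabla\Phi|^2\quad\text{a.e.}\tag{2}$$
* (iii) $b\in C^1$ is bounded, and $b\ge b_0>0$ on $[0,\infty)$.

Their main result [1, Theorem 3.1] concerns probability densities $u_0$ in the closure of the domain of the generator with $\int\Phi u_0<\infty$. It says that the $\omega$-limit set $\omega(u_0)$ is nonempty and compact in $L^1$, that the flow acts on it by isometries, and that it lies on a sphere about any equilibrium in the same class. In [4] they show that time averages converge. That paper leaves open both the convergence of the solution and the existence of an equilibrium. Convergence is obtained in [3] when $0<\gamma_0\le\beta'\le\gamma_1$.

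Entropy methods give convergence for several degenerate equations with gradient drift; see [5], and [9] for rates. Recently, Huang, Röckner and Wang [16] obtained rates for equations built around a prescribed equilibrium $e^{-V}$. Fernández-Jiménez [15] proved $L^1$ convergence for saturating mobilities and confining $C^2$ potentials. Without confinement, he shows that subsequential limits of time translates are weak solutions.

The use of $L^1$ contraction in place of an entropy goes back to [14, 19]. That approach relies on strict contraction, usually obtained from one-dimensional structure or the strong maximum principle, as in [10, 19]. I know of no earlier convergence theorem allowing both general degenerate diffusion and general drift.

### New results

Let $\Omega\subset\mathbb R^d$ be open, $d\ge1$, and write $\|\cdot\|$ for the norm of $L^1=L^1(\Omega)$. Throughout, **$\beta:\mathbb R\to\mathbb R$ is strictly increasing and locally absolutely continuous, with $\beta(0)=0$**. The flux $F:\Omega\times\mathbb R\to\mathbb R^d$ is measurable, with $F(x,0)=0$. We assume **one** of the following.

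* **(H1)** $F(x,\cdot)$ is Lipschitz on $\mathbb R$, locally uniformly in $x\in\Omega$.
* **(H2)** $\Omega=\mathbb R^d$, $F(x,\cdot)$ is locally Lipschitz uniformly in $x$, and $|F(x,r)|\le L|r|$. Moreover $|\beta(r)|\ge c|r|^\nu$ for $|r|\ge1$. Here $L,c>0$ and $\nu\in(1-1/d,1]$.

A *realization* of (1) is an operator $A$ in $L^1$, with $0\in D(A)$, such that:

* for $u\in D(A)$, we have $\beta(u)\in L^1_{\rm loc}$ and $Au=-\Delta\beta(u)+\operatorname{div}F(x,u)$ in distributions;
* the resolvents $J_\lambda=(I+\lambda A)^{-1}$, $\lambda>0$, are order-preserving contractions defined on all of $L^1$.

Boundary conditions, if any, are encoded in $A$. By [12], $S(t)=\lim_nJ_{t/n}^n$ is an order-preserving contraction semigroup on $X=\overline{D(A)}$. An *equilibrium* is an $a\in X$ with $S(t)a=a$ for all $t$. Equivalently, $a\in D(A)$ and $Aa=0$ [11]. Our results hold for every realization.

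**Theorem A.** *For every $u_0\in X$ there is an equilibrium $S_\infty u_0$ such that*
$$S(t)u_0\to S_\infty u_0\quad\text{locally in measure as }t\to\infty .$$
*The map $S_\infty$ is an order-preserving $L^1$ contraction, and*
$$\lim_{t\to\infty}\|S(t)u_0-S_\infty u_0\|=\lim_{t\to\infty}\|S(t)u_0\|-\|S_\infty u_0\|.\tag{3}$$
*In particular, if the $L^1$ $\omega$-limit set of $u_0$ is nonempty, the whole trajectory converges in $L^1$. Under* (H2), *$X=L^1$ and the convergence always holds in $L^1_{\rm loc}$.*

For the second theorem, let $F=D(x)b(r)r$ on $\mathbb R^d$. Assume that $D\in L^\infty$, that $b$ is bounded and locally Lipschitz, and that $b\ge b_0>0$ on $[0,\infty)$. Put
$$g(r)=\int_1^r\frac{\beta'(s)}{s\,b(s)}\,ds,\qquad g_0=g(0+)\in[-\infty,0).$$
When $D=-\nabla\Phi$, define for $\theta\in\mathbb R$
$$a_\theta(x)=\sup\{r>0:\ g(r)+\Phi(x)\le\theta\}\in[0,\infty],\qquad\sup\emptyset=0 .$$

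**Theorem B.** *In this setting, let $\beta$ satisfy* (H2) *and $|\beta(r)|\le\mu_2|r|$ for $|r|\le1$. Then a realization exists. Suppose that either*

* (a) *$x\cdot D(x)\to-\infty$ as $|x|\to\infty$; or*
* (b) *$D=-\nabla\Phi$, $\Phi\to\infty$ at infinity, and either $g_0>-\infty$ or $e^{-b_0\Phi/\mu_2}\in L^1$.*

*Then, for every realization and every $0\le u_0\in L^1$, $S(t)u_0$ converges in $L^1$ to a bounded continuous equilibrium of the same mass.*

*In case* (b), *every nonnegative equilibrium has the form $\sum_ia_{\theta_i}1_{U_i}$, where the $U_i$ are disjoint and $U_i$ is a component of $\{a_{\theta_i}>0\}$. Nonnegative equilibria are determined by their mass if and only if $g_0=-\infty$ or all sets $\{\Phi<c\}$ are connected. In that case, for $u_0\ne0$, the limit is the $a_\theta$ with the mass of $u_0$.*

**Comparison with [1].** Assumptions (i)–(iii) imply those of Theorem B(b), because $e^{-b_0\Phi/\mu_2}\le C\Phi^{-m}$. The operator of [1], constructed as in [2], is a realization. Indeed, $\beta(u)$ and $F(\cdot,u)$ are integrable, so the resolvents conserve integrals, and an $L^1$ contraction that conserves integrals preserves order [13].

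Thus an equilibrium always exists, $\omega(u_0)$ is a single equilibrium, and the sphere in [1, Corollary 3.3] has radius zero. We need neither (2), nor $d\ge3$, nor any assumption on derivatives of $D$, nor a moment or domain condition on $u_0$.

Removing (2) matters, because (ii) as literally stated cannot be satisfied. It makes the positive function $e^{-b_0\Phi/\mu_2}\in W^{2,1}_{\rm loc}$ subharmonic and vanishing at infinity, contrary to the maximum principle. Our proofs use no result that assumes (2).

**Strict monotonicity cannot be dropped.** Let $d\ge2$, and let $\beta$ be smooth, nondecreasing, and constant on an interval $I\subset(0,\infty)$. Take a smooth radial $a>0$ equal to the midpoint of $I$ on the unit ball $B_1$ and to $e^{-|x|}$ near infinity. Take a radial $\chi\in C_c^\infty$ equal to $1$ on $B_1$. Set $F=Du$, where
$$D=a^{-1}\nabla\beta(a)+\chi(x)(-x_2,x_1,0,\dots,0).$$
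Let $R_t$ be the rotation by angle $t$ in the first two variables. For every small $\psi\in C_c^\infty(B_1)$, the function $a+\psi\circ R_{-t}$ is a time-periodic solution of (1).

**Idea of the proof.** Contraction forces maxima and minima of time shifts of a solution to become solutions as $t\to\infty$. If a limit trajectory rises and then falls, these operations cut the bump into differences of ordered solutions, each with very small space-time support. Krylov's estimate forbids this. So limit trajectories are monotone in time at almost every point, and an argument of Opial's type [18] shows that they all equal one equilibrium. A linear analogue is the convergence theorem for partially integral Markov semigroups [20].

## 2. Lattice properties

Write $f_n\rightsquigarrow f$ for local convergence in measure. If $f_n\rightsquigarrow f$ and $f_n,f,\varphi\in L^1$, dominated convergence gives the Brezis–Lieb identity [8]
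$$\|f_n-\varphi\|-\|f_n\|\to\|f-\varphi\|-\|f\|.\tag{4}$$

Following [11], put
$$[f]=\sup_{\lambda>0}\lambda^{-1}\|J_\lambda f-f\|,\qquad\mathcal K_\Lambda=\{f:\ \|f\|\le\Lambda,\ [f]\le\Lambda\}\subset X.$$
The functional $[\cdot]$ is lower semicontinuous, and $[f]\le\|Af\|$ on $D(A)$. Hence $[J_\lambda f]\le\|AJ_\lambda f\|\le[f]$. It follows that $\mathcal K_\Lambda$ is invariant under $J_\lambda$ and $S(t)$, and that orbits in $\mathcal K_\Lambda$ are $\Lambda$-Lipschitz in $L^1$.

Let $\diamond$ denote either $\wedge$ (minimum) or $\vee$ (maximum).

**Lemma 1.** *If $T$ is an order-preserving contraction on a sublattice of $L^1$, then*
$$\|T(f_1\diamond f_2)-Tf_1\diamond Tf_2\|\le\tfrac12\big(\|f_1-f_2\|-\|Tf_1-Tf_2\|\big).$$

*Proof.* We have $T(f_1\wedge f_2)\le Tf_1\wedge Tf_2\le Tf_1$. So for $\diamond=\wedge$ the left side equals
$$\|Tf_1-T(f_1\wedge f_2)\|-\|(Tf_1-Tf_2)^+\|\le\|(f_1-f_2)^+\|-\|(Tf_1-Tf_2)^+\|.$$
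Exchange $f_1,f_2$ and average. The case of $\vee$ is symmetric. ∎

Taking $T=J_\lambda$ gives
$$\|J_\lambda(f_1\diamond f_2)-f_1\diamond f_2\|\le\tfrac32\big(\|J_\lambda f_1-f_1\|+\|J_\lambda f_2-f_2\|\big).$$
Thus $X=\{f:J_\lambda f\to f\text{ as }\lambda\to0\}$ is a lattice, and
$$[f_1\diamond f_2]\le\tfrac32([f_1]+[f_2]).\tag{5}$$

Following [17], call $p:[t_0,\infty)\to X$ an *almost-orbit* if
$$\varepsilon_p(t):=\sup_{\tau\ge0}\|S(\tau)p(t)-p(t+\tau)\|\to0\quad\text{as }t\to\infty.$$

**Lemma 2.** *If $p$ and $q$ are almost-orbits, so are $p\wedge q$ and $p\vee q$.*

*Proof.* Put $\delta(t)=\|p(t)-q(t)\|$ and $\varepsilon=\varepsilon_p+\varepsilon_q$. Since $\delta(t+\tau)\le\delta(t)+\varepsilon(t)$, the function $\delta$ has a finite limit. By Lemma 1,
$$\|S(\tau)(p\diamond q)(t)-(p\diamond q)(t+\tau)\|\le\tfrac12\big(\delta(t)-\delta(t+\tau)\big)+\tfrac32\varepsilon(t).$$
The right side tends to $0$ uniformly in $\tau\ge0$. ∎

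## 3. Elliptic estimates

**Lemma 3.** *The set $\mathcal K_\Lambda$ is sequentially compact for $\rightsquigarrow$, and $\beta(\mathcal K_\Lambda)$ is precompact in $L^1_{\rm loc}$. In particular, if $f_n\in\mathcal K_\Lambda$ and $f_n\rightsquigarrow f$, then $\beta(f_n)\to\beta(f)$ in $L^1_{\rm loc}$.*

*Proof.* Let $B$ be a ball with $3B\Subset\Omega$, and let $u\in D(A)$ satisfy $\|u\|,\|Au\|\le2\Lambda$. With $\Gamma$ the fundamental solution of $\Delta$, write on $3B$
$$\beta(u)=\Pi+H,\qquad\Pi=\nabla\Gamma*\big(1_{3B}F(\cdot,u)\big)-\Gamma*(1_{3B}Au).\tag{6}$$
Then $H$ is harmonic. We have $|F(x,u)|\le C|u|$ on $3B$, and $\Gamma,\nabla\Gamma\in L^1_{\rm loc}$. By the Kolmogorov–Riesz theorem, $\Pi$ ranges in a compact subset of $L^1(3B)$.

Suppose $u\ge0$. Then $H^-\le|\Pi|$, and $H^-$ is subharmonic, so $H\ge-C$ on $2B$. By Chebyshev's inequality, $u+|\Pi|\le C$ on a subset of $B$ of positive measure. There $H\le\beta(C)+C$. Harnack's inequality now bounds $H$ on $B$, so $\beta(u)$ is bounded in $L^1(B)$. The same holds if $u\le0$.

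For $f\in\mathcal K_\Lambda$ we have $J_\lambda(f\wedge0)\le J_\lambda f\le J_\lambda(f\vee0)$. By (5), the previous paragraph applies to the two outer functions. Hence $\beta(J_\lambda f)$ is bounded in $L^1_{\rm loc}(\Omega)$, uniformly in $f$ and $\lambda$.

For $u=J_\lambda f$, the harmonic part in (6) is therefore bounded in $L^1(3B)$, and so precompact in $L^1(B)$. Thus $\{\beta(J_\lambda f):f\in\mathcal K_\Lambda,\ \lambda>0\}$ is precompact in $L^1_{\rm loc}$. Its closure contains $\beta(\mathcal K_\Lambda)$, since $J_\lambda f\to f$.

Because $\beta$ is strictly increasing, any sequence in $\mathcal K_\Lambda$ now has a subsequence $f_n$ converging a.e. in $[-\infty,\infty]$. The limit $f$ satisfies $\|f\|\le\Lambda$ by Fatou's lemma. Finally, $\|f_n-J_\lambda f\|-\|f_n-f\|\le\lambda\Lambda$, so (4) gives $\|f-J_\lambda f\|\le\lambda\Lambda$. ∎

**Lemma 4.** *Assume* (H2).

* (a) *If $u\in D(A)$ and $|Au|\le C(1+|u|)$, then $u$ is continuous, $u$ vanishes at infinity, and $\beta(u)\in H^1_{\rm loc}$. This applies to equilibria and to $J_\lambda f$ with $f\in L^1\cap L^\infty$.*
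* (b) *For each $K>0$ there is $M$ such that $\|f\|,\|f\|_\infty\le K$ implies $\|J_\lambda^nf\|_\infty\le M$ for all $n$ and $\lambda$.*
* (c) *$X=L^1$.*

*Proof.* (a) Let $L^r_{\rm ul}$ denote the functions whose $L^r$ norms on unit balls are uniformly bounded. The bounds in Lemma 3 are now uniform over unit balls $B$. So $H$ in (6) is uniformly bounded in $C^1(B)$.

If $u\in L^r_{\rm ul}$ with $r\ge1$, Young's inequality in (6) gives $\beta(u)\in L^q_{\rm ul}$ whenever $1\le q\le\infty$ and $1/q>1/r-1/d$. Then $u\in L^{\nu q}_{\rm ul}$. Since
$$\frac1r-\frac1\nu\Big(\frac1r-\frac1d\Big)\ge\frac{\nu-1+1/d}{\nu}>0,$$
finitely many steps give $u\in L^\infty$. The Calderón–Zygmund inequality then gives $\nabla\beta(u)\in L^q_{\rm ul}$ for all $q<\infty$. So $u$ is uniformly continuous. Being integrable, it vanishes at infinity.

(b) We use Talenti's level-set method [21]. By comparison and symmetry we may take $f\ge0$. Let $\kappa_d$ be the volume of the unit ball, and put $m_f(k)=\int(f-k)^+$. For $0\le k\le M$ set
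$$\bar\rho(k)=\frac{\beta(M)-\beta(k)}{LM},\qquad\bar m(k)=\kappa_d\int_k^M\bar\rho(r)^d\,dr.$$
For $M\ge4K$,
$$\bar m(K)\ge\frac{\kappa_dM}4\Big(\frac{\beta(M)-\beta(M/2)}{LM}\Big)^d.$$
The right side is unbounded as $M\to\infty$. Otherwise $\beta(2^n)=O(n2^{n(1-1/d)})$, contrary to (H2). Fix $M>K$ with
$$\bar m(K)>K.\tag{7}$$
Then $m_f\le\bar m$ on $[0,M]$. Since $\bar m(M)=0$, it suffices to show that this inequality passes from $f$ to $u=J_\lambda f$.

Define $\rho(k)\ge0$ by $\kappa_d\rho(k)^d=|\{u>k\}|$. Let $I\subset(0,M)$ be an open interval on which $m_u>m_f$; in particular $\rho>0$ on $I$. For $k<k'$ in $I$, test the resolvent equation with the compactly supported $H^1$ function $\eta=(\beta(u)\wedge\beta(k')-\beta(k))^+$. We have
$$\int(u-f)\eta=\int_k^{k'}\beta'(r)\int_{\{u>r\}}(u-f)\,dx\,dr\ge\int_k^{k'}\beta'(r)\,(m_u-m_f)(r)\,dr\ge0.$$
Hence $\int|\nabla\eta|^2\le LM\int|\nabla\eta|$. The coarea formula and the isoperimetric inequality give the first inequality below, and Cauchy–Schwarz gives the second:
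$$d\kappa_d\,\rho(k')^{d-1}\big(\beta(k')-\beta(k)\big)\le\int|\nabla\eta|\le LM\kappa_d\big(\rho(k)^d-\rho(k')^d\big).$$
Thus $\rho'\le\bar\rho'$ a.e. on $I$. As $\rho$ is nonincreasing and $\bar\rho$ is absolutely continuous, $\rho-\bar\rho$ is nonincreasing on $I$.

Put $e=m_u-\bar m$. Then $e(0)\le0$ and $e'=\kappa_d(\bar\rho^d-\rho^d)$ a.e. Suppose $(k_1,k_2)$ is a component of $\{e>0\}\cap(0,M)$. Since $e(k_1)=0$, we have $\rho-\bar\rho=-\varepsilon<0$ at some $k_*\in(k_1,k_2)$. Hence $\rho\le\bar\rho-\varepsilon$ on $[k_*,k_2)$. So $e$ increases there, which forces $k_2=M$. But $\bar\rho(M)=0$, so $\rho<0$ near $M$, a contradiction.

(c) The functions $f=\beta^{-1}(\psi)$ with $\psi\in C_c^\infty$ are dense in $L^1$. For such an $f$, the functions $u_\lambda=J_\lambda f$ are uniformly bounded by (b). Test their equation with $(\beta(u_\lambda)-\psi)\zeta^2$, where $\zeta\in C_c^\infty$. Young's inequality gives
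$$\int(u_\lambda-f)(\beta(u_\lambda)-\beta(f))\,\zeta^2\le C_{f,\zeta}\,\lambda.$$
Thus $u_\lambda\rightsquigarrow f$ as $\lambda\to0$. Since $\|u_\lambda\|\le\|f\|$, (4) gives $u_\lambda\to f$ in $L^1$. ∎

Call $f\in L^1$ *regular* if $[f]<\infty$ and, when working under (H2), also $f\in L^\infty$. By (5) and Lemma 4, regular functions form an $S$-invariant lattice that is dense in $X$.

Orbits of regular functions solve (1) in distributions. Indeed, the iterates $J_\lambda^nf$ stay in one $\mathcal K_\Lambda$, and under (H2) they are uniformly bounded. Lemma 3 and the Lipschitz property of $F$ then allow passage to the limit in the implicit Euler scheme.

## 4. Limit trajectories are monotone in time

We use Krylov's estimate in the dual form of Bogachev, Krylov and Röckner ([6, §2]; [7, Theorem 6.3.1]). We need only the case of a scalar diffusion matrix.

**Theorem K.** *Let $Z'\subset\mathbb R\times\mathbb R^d$ be a bounded open cylinder. Let $w,\alpha\ge0$ be measurable, with $w,\alpha w\in L^1(Z')$. Suppose that*
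$$\Big|\int_{Z'}(\partial_t\varphi+\alpha\Delta\varphi)\,w\Big|\le C\big(\sup|\varphi|+\sup|\nabla_x\varphi|\big)\quad\text{for all }\varphi\in C_c^\infty(Z').$$
*Then $\alpha^{d/(d+1)}w\in L^{(d+1)/d}_{\rm loc}(Z')$.*

No continuity of $\alpha$ and no upper or positive lower bound on it is required. Fix a ball $B$ with $2B\Subset\Omega$, and put
$$Z=(0,1)\times B,\qquad Z'=(-1,2)\times2B,\qquad r_*=(d+1)/d.$$

**Lemma 5.** *There is a constant $C_B$ with the following property. Let $w,z\ge0$ and the vector field $Y$ be integrable on $Z'$. Suppose that $z=0$ on $\{w=0\}$ and $\partial_tw=\Delta z-\operatorname{div}Y$. Then*
$$\|w\wedge z\|_{L^{r_*}(Z)}\le C_B\int_{Z'}(w+z+|Y|).$$

*Proof.* Apply Theorem K with $\alpha=z/w$ on $\{w>0\}$ and $\alpha=0$ elsewhere. Since $w\wedge z\le\alpha^{d/(d+1)}w$, the left side is always finite.

If no constant existed, homogeneity would give triples with $\int_{Z'}(w_k+z_k+|Y_k|)=2^{-k}$ and $\|w_k\wedge z_k\|_{L^{r_*}(Z)}\ge k$. Their sum satisfies the hypotheses, but its left side is infinite. This is a contradiction. ∎

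Let $u_0\in\mathcal K_\Lambda$ be regular, and put $u(t)=S(t)u_0$. By Lemma 3, a diagonal argument and the Lipschitz bound in time, every sequence tending to infinity has a subsequence $t_n$ such that
$$u(t_n+s)\rightsquigarrow v(s)\in\mathcal K_\Lambda\quad\text{for every }s\in\mathbb R.$$
We call $v$ a *limit trajectory*. By Fatou's lemma it is $\Lambda$-Lipschitz in $L^1$. We fix a jointly measurable version of it.

**Proposition 6.** *For $s\in\mathbb R$ and rational $\sigma,\tau>0$,*
$$v(s-\sigma)\wedge v(s+\tau)\le v(s)\le v(s-\sigma)\vee v(s+\tau)\quad\text{a.e. in }\Omega.$$

*Proof.* Our hypotheses are invariant under $u\mapsto-u$, with $\beta,F$ replaced by $-\beta(-r)$, $-F(x,-r)$. So we need only prove the upper bound. Time translates of limit trajectories are limit trajectories, $v$ is continuous in $L^1$, and $B$ is arbitrary. It therefore suffices to prove the bound a.e. in $Z$.

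Put
$$\gamma(r)=\int_0^r\min(\beta',1),\qquad\underline v(s)=v(s-\sigma)\vee v(s+\tau).$$
The function $\gamma$ is strictly increasing, and
$$\gamma(q)-\gamma(p)\le(q-p)\wedge(\beta(q)-\beta(p))\quad\text{for }p\le q.\tag{8}$$
We must show that $\mathcal I:=\int_Z(\gamma(v)-\gamma(\underline v))^+$ vanishes.

*Step 1: decomposition into excursions.* Choose $h>0$ such that $k_-=-\sigma/h$ and $k_+=\tau/h$ are integers. Such $h$ can be arbitrarily small. For real numbers $(y_k)_{k_-\le k\le k_+}$ and integers $k_-\le i<0<j\le k_+$, define
$$\underline y=y_{k_-}\vee y_{k_+},\qquad p_{ij}=\underline y\vee y_i\vee y_j,\qquad q_{ij}=p_{ij}\vee\min_{i<k<j}y_k.$$
A level $\xi$ lies in $[p_{ij},q_{ij})$ exactly when $\underline y\le\xi<y_0$ and $i,j$ are the indices nearest to $0$, on each side, with $y_i,y_j\le\xi$. So these intervals partition $[\underline y,y_0)$. For every nondecreasing $\Psi$ it follows that
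$$\sum_{i,j}\big(\Psi(q_{ij})-\Psi(p_{ij})\big)=\big(\Psi(y_0)-\Psi(\underline y)\big)^+.\tag{9}$$
For fixed $j$ the intervals lie in $[y_j,y_0)$, so
$$\sum_i(q_{ij}-p_{ij})\le|y_0-y_j|.\tag{10}$$

Let $P_{ij}(s,x)$ and $Q_{ij}(s,x)$ be obtained by substituting $y_k=v(s+kh,x)$. Put $W_{ij}=\gamma(Q_{ij})-\gamma(P_{ij})\ge0$. By (9), $\mathcal I=\sum_{i,j}\int_ZW_{ij}$.

*Step 2: a bound independent of $h$.* We claim that
$$\sum_{i,j}\|W_{ij}\|_{L^{r_*}(Z)}\le C_*,\tag{11}$$
with $C_*$ independent of $h$.

For large $t$, let $p_{ij}(t)$ and $q_{ij}(t)$ be obtained by substituting $y_k=u(t+kh)$. These are almost-orbits by Lemma 2. Their values are regular, and by (5) they lie in some $\mathcal K_{\Lambda'}$, where $\Lambda'$ may depend on $h$. For $-1\le s\le2$, consider the exact solutions
$$P^n_{ij}(s)=S(s+1)\,p_{ij}(t_n-1)\ \le\ Q^n_{ij}(s)=S(s+1)\,q_{ij}(t_n-1).$$
As $n\to\infty$ with $h$ fixed,
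$$\sup_s\big(\|P^n_{ij}(s)-p_{ij}(t_n+s)\|+\|Q^n_{ij}(s)-q_{ij}(t_n+s)\|\big)\to0.\tag{12}$$
Hence $P^n_{ij}(s)\rightsquigarrow P_{ij}(s)$ and $Q^n_{ij}(s)\rightsquigarrow Q_{ij}(s)$ for each $s$. Lemma 5 applies to
$$w^n_{ij}=Q^n_{ij}-P^n_{ij},\qquad z^n_{ij}=\beta(Q^n_{ij})-\beta(P^n_{ij}),\qquad Y^n_{ij}=F(x,Q^n_{ij})-F(x,P^n_{ij}).$$

On $Z'$ we have $|Y^n_{ij}|\le L'w^n_{ij}$, with $L'$ independent of $h,i,j,n$. Under (H1) this is immediate. Under (H2), note that
$$|p_{ij}|,\ |q_{ij}|\le\max\big(|y_{k_-}|,|y_i|,|y_0|,|y_j|,|y_{k_+}|\big).$$
So the initial data are bounded in $L^1\cap L^\infty$ independently of $h,i,j,n$. By Lemma 4(b), the solutions take values in a fixed bounded interval, on which $F(x,\cdot)$ is uniformly Lipschitz.

By (9) and (12),
$$\limsup_n\sum_{i,j}\int_{Z'}w^n_{ij}\le3\sup_t\|u(t)-u(t+\tau)\|\le6\Lambda.$$
By Lemma 3 for $\mathcal K_{\Lambda'}$, bounded convergence in $s$, and (9),
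$$\lim_n\sum_{i,j}\int_{Z'}z^n_{ij}=\int_{Z'}\big(\beta(v)-\beta(\underline v)\big)^+\le6\sup_{f\in\mathcal K_\Lambda}\|\beta(f)\|_{L^1(2B)}.$$
Both bounds are independent of $h$. Sum the inequalities of Lemma 5 over $i,j$. Then (8) and Fatou's lemma give (11).

*Step 3: long excursions have small support.* Let $E_{ij}=\{(s,x)\in Z:W_{ij}>0\}$, and let $l$ be an integer with $0<l<j-i$. If $(s,x)\in E_{ij}$, comparing the interior index $i+l$ with the endpoint $j$ gives
$$v(s+(i+l)h,x)>v(s+jh,x).$$
If $(s+lh,x)\in E_{ij}$, comparing the interior index $j-l$ with the endpoint $i$ gives the opposite strict inequality. So these two points cannot both lie in $E_{ij}$.

Let $N$ be a positive integer with $Nh\le1$, and let $j>N$. The time translates of $E_{ij}$ by $0,h,\dots,(N-1)h$ are then disjoint subsets of $(0,2)\times B$. Hence $|E_{ij}|\le2|B|/N$. By Hölder's inequality and (11),
$$\sum_{j>N}\sum_i\int_ZW_{ij}\le C_*\big(2|B|/N\big)^{1/(d+1)}.$$

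*Step 4: short excursions carry little mass.* By (8), (10) and the Lipschitz bound on $v$,
$$\sum_{j\le N}\sum_i\int_ZW_{ij}\le\sum_{j=1}^N\Lambda jh\le\Lambda N^2h.$$

Altogether,
$$\mathcal I\le\Lambda N^2h+C_*\big(2|B|/N\big)^{1/(d+1)}.$$
Let $h\to0$ and then $N\to\infty$. ∎

## 5. Proof of Theorem A

First let $u_0$ be regular, and let $v$ be a limit trajectory along $t_n$. By Proposition 6, the function $s\mapsto v(s,x)$ is monotone on $\mathbb Q$ for a.e. $x$, in a direction that may depend on $x$. Its limits $v_\pm$ at $\pm\infty$ are integrable by Fatou's lemma, and each $v(s)$ lies between them. By dominated convergence and continuity in $s$, we get $v(s)\to v_\pm$ in $L^1$ as $s\to\pm\infty$. Call $v_\pm\in X$ the *end states* of $v$.

Since $S(t)0=0$, the norm $\|u(t)\|$ decreases to a limit $\ell$. By (4), for every $\varphi\in L^1$,
$$\lim_n\|u(t_n+s)-\varphi\|=\ell-\|v(s)\|+\|v(s)-\varphi\|.\tag{13}$$
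Apply this to both sides of
$$\|u(t_n+s+\tau)-S(\tau)v(s)\|\le\|u(t_n+s)-v(s)\|.$$
The result is
$$\|v(s+\tau)-S(\tau)v(s)\|\le\|v(s+\tau)\|-\|v(s)\|.$$
Letting $s\to\pm\infty$ shows that $v_\pm$ are equilibria.

For any equilibrium $a'$, the limit $\ell(a')=\lim_{t\to\infty}\|u(t)-a'\|$ exists by contraction. Let $a$ be an end state of any limit trajectory. Taking $\varphi=a'$ in (13) and letting $s\to\pm\infty$ gives $\ell(a')=\ell-\|a\|+\|a-a'\|$. This holds also for $a'=a$, so
$$\ell(a')=\ell(a)+\|a-a'\|.$$
If $a'$ is also an end state, we may exchange $a$ and $a'$, and we conclude that $a=a'$.

So all end states of all limit trajectories equal a single equilibrium $a$. By monotonicity, every limit trajectory is identically $a$. Hence $u(t)\rightsquigarrow a$ as $t\to\infty$. Under (H2), $u$ is uniformly bounded, so the convergence holds in $L^1_{\rm loc}$.

This defines $S_\infty$ on regular functions. It preserves order, and it is a contraction by Fatou's lemma. It therefore extends to $X$, with values in the closed set of equilibria. The convergence statements extend to $X$ as well, because $\|S(t)u_0-S(t)\tilde u_0\|\le\|u_0-\tilde u_0\|$ uniformly in $t$.

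Formula (3) is (4) with $\varphi=S_\infty u_0$. Any $L^1$ limit point of the trajectory must be $S_\infty u_0$, and if there is one, the limit in (3) is zero. Finally, $X=L^1$ under (H2) by Lemma 4(c). ∎

## 6. Proof of Theorem B

Existence of a realization is proved in Section 7. Equilibria are bounded and continuous by Lemma 4(a).

If $f\in L^1\cap L^\infty$ and $u=J_\lambda f$, then $\beta(u)$ and $F(\cdot,u)$ are integrable, so $\int Au=0$. Hence $J_\lambda$ and $S(t)$ conserve mass. By (3), convergence in $L^1$ follows once we show that $\int S_\infty u_0=\int u_0$. Since $S_\infty$ is a contraction, we may assume that $u_0\ge0$ is bounded and compactly supported. Then $0\le J_\lambda^nu_0\le M$ by Lemma 4(b).

### Case (a)

Let $\chi$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\chi(s)=s$ on $[0,1]$ and $\chi$ constant on $[2,\infty)$. Put $V_R(x)=R\chi(|x|^2/R)$. Since $(x\cdot D)^+$ is bounded, for $0\le r\le M$ we have
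$$\beta(r)\Delta V_R+F(x,r)\cdot\nabla V_R\le r\,\chi'(|x|^2/R)\,\big(C-2b_0(x\cdot D)^-\big),$$
with $C$ independent of $R$. The function $V_R$ is constant outside a ball, so by mass conservation we may test each Euler step with it. Sum over the steps, let $\lambda\to0$, and then let $R\to\infty$. This gives
$$2b_0\int_0^T\!\!\int(x\cdot D)^-\,u\,dx\,dt\le\int|x|^2u_0+CT\|u_0\|.$$
Thus $\limsup_{T\to\infty}T^{-1}\int_0^T\!\int_{|x|>R}u$ tends to $0$ as $R\to\infty$. As $u(t)\to S_\infty u_0$ in $L^1_{\rm loc}$, no mass is lost.

### Case (b)

Set $g(0)=g_0$.

**Lemma 7.** *Let $u\ge0$ be as in Lemma 4(a), and let $\xi=(g(u)+\Phi-\theta)^+$. If $\xi\,Au\le0$ a.e., then $\xi\,Au=0$ a.e., and $\nabla\xi=0$ a.e. on the open set $\{u>0\}$.*

*Proof.* Write $Au=-\operatorname{div}\mathcal J$, where $\mathcal J=\nabla\beta(u)+ub(u)\nabla\Phi$. The function $g\circ\beta^{-1}$ is $C^1$ on $(0,\infty)$, with derivative $1/(rb(r))$ at $\beta(r)$. So for $0<\delta<1$,
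$$\xi_\delta=(g(u\vee\delta)+\Phi-\theta)^+\in H^1_{\rm loc},\qquad0\le\xi_\delta\le C(1+|x|),$$
with $C$ independent of $\delta$. For $R\ge1$, let $\zeta$ be a cutoff equal to $1$ on $B_R$, supported in $B_{2R}$, with $|\nabla\zeta|\le2/R$. Then
$$\int Au\,\xi_\delta\zeta^2=\int\mathcal J\cdot\nabla(\xi_\delta\zeta^2).$$

On $\{u>\delta\}$ we have $\mathcal J=ub(u)\nabla(g(u)+\Phi)$. There the last integrand is at least
$$ub(u)\big(\tfrac12|\nabla\xi|^2\zeta^2-2\xi^2|\nabla\zeta|^2\big).$$
On $\{u\le\delta\}$ we have $|\nabla\xi_\delta|\le|\nabla\Phi|$ a.e., so the integrand is bounded in absolute value by $C_R|\mathcal J|1_{B_{2R}}$. Since $\mathcal J=0$ a.e. on $\{u=0\}$, this part of the integral vanishes as $\delta\to0$. Therefore
$$\int|Au|\,\xi\zeta^2+\tfrac12\int_{\{u>0\}}ub(u)|\nabla\xi|^2\zeta^2\le2\int ub(u)\,\xi^2|\nabla\zeta|^2\le C\int_{|x|>R}u.$$
Let $R\to\infty$. ∎

*Convergence.* We claim that
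$$f\in L^1\cap L^\infty,\quad0\le f\le a_\theta\quad\Longrightarrow\quad J_\lambda f\le a_\theta.\tag{14}$$
Let $u=J_\lambda f$, so that $\lambda Au=f-u$. Where $\xi>0$ we have $u\ge a_\theta\ge f$, and hence $\xi Au\le0$ a.e. Where $u>a_\theta$ we have $\xi Au<0$. By Lemma 7 that set is null, which proves (14).

Our datum satisfies $u_0\le a_\theta$ for large $\theta$, so $u(t)\le a_\theta$ for all $t$. It remains to see that $a_\theta$ is integrable outside a ball. If $g_0>-\infty$, it has compact support. Otherwise, integration by parts gives, for $0<r\le1$,
$$-g(r)\le\frac1{b_0}\Big(\beta(1)+\int_r^1\frac{\beta(s)}{s^2}\,ds\Big)\le\frac{\mu_2}{b_0}\Big(1+\log\frac1r\Big).$$
Hence $a_\theta\le e^{1+b_0(\theta-\Phi)/\mu_2}$ on $\{\Phi\ge\theta\}$, and this bound is integrable. So no mass is lost.

*The equilibria.* Let $a\ge0$ be an equilibrium, and let $U$ be a component of $\{a>0\}$. Lemma 7 applies for every $\theta$, so $g(a)+\Phi$ equals a constant $\theta_U$ on $U$. Thus $a=a_{\theta_U}$ on $U$, and
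$$U\subset\{a_{\theta_U}>0\}=\{\Phi<\theta_U-g_0\}.$$
At a point of $\partial U$ we have $a=0$, so $\Phi=\theta_U-g_0$ by continuity. (If $g_0=-\infty$, there is no such point.) Hence $U$ is a component of $\{\Phi<\theta_U-g_0\}$. This proves the stated form of $a$.

*Uniqueness.* Suppose that $g_0=-\infty$ or that all sets $\{\Phi<c\}$ are connected. Then each $U$ is the whole set $\{\Phi<\theta_U-g_0\}$. These sets are nested, so there is at most one component. Thus $a=0$ or $a=a_\theta$ for some $\theta$. The functions $a_\theta$ are ordered, so the mass determines $a$.

Conversely, suppose that $g_0>-\infty$ and that $\{\Phi<c\}$ has at least two components. Let $U$ be one of them. For $\theta$ slightly larger than $g_0+\min_U\Phi$, the function $f=a_\theta1_U$ is bounded and compactly supported in $U$. As $\theta$ varies, its mass takes every small positive value.

By (14), $u=J_\lambda f$ satisfies $0\le u\le f$ on $U$. Test its equation with a function in $C_c^\infty(U)$ equal to $1$ near $\operatorname{supp}f$. This gives $\int_Uu=\int f$. Since $\|u\|\le\|f\|$, we get $u=f$, so $f$ is an equilibrium. Two components thus give distinct equilibria of the same mass. ∎

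## 7. Existence of a realization

Under additional assumptions, realizations are constructed in [2]. We adapt that approximation method to (H2) with $|\beta(r)|\le\mu_2|r|$ for $|r|\le1$.

Let $\beta_n$ interpolate $\beta$ linearly on the grid $2^{-n}\mathbb Z\cap[-n,n]$, with slope $1$ outside $[-n,n]$. Let $F_n(x,r)=F(x,(r\wedge n)\vee(-n))$. Then $\beta_n$ is bi-Lipschitz and $F_n(x,\cdot)$ is uniformly Lipschitz. For $\lambda$ small, depending on $n$, the map
$$v\mapsto\beta_n^{-1}(v)-\lambda\Delta v+\lambda\operatorname{div}F_n(x,\beta_n^{-1}(v))$$
is Lipschitz and strongly monotone from $H^1$ to $H^{-1}$, hence bijective.

For any $\lambda>0$, let $u,\tilde u\in H^1$ solve the corresponding resolvent equation with data $f,\tilde f\in L^1\cap L^2$. Test the difference of the equations with
$$e^{-\delta\sqrt{1+|x|^2}}\,\min\big\{1,\ \varepsilon^{-1}(\beta_n(u)-\beta_n(\tilde u))^+\big\}.$$
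The first and second derivatives of the weight are at most $C\delta$ times the weight. Letting $\varepsilon\to0$ and then $\delta\to0$ therefore gives
$$\|(u-\tilde u)^+\|\le\|(f-\tilde f)^+\|.\tag{15}$$
Taking the closure in $L^1$, we obtain a realization $A_n$ for $(\beta_n,F_n)$. Here we use the standard fact that, for an accretive operator, the range condition for one $\lambda$ implies it for all $\lambda$.

Let $T_n=(I+A_n)^{-1}$, $f\in L^1\cap L^\infty$ and $u_n=T_nf$. The strict inequality (7), and its analogue for negative values, hold for $\beta_n$ when $n$ is large. So the $u_n$ are uniformly bounded, and $|\beta_n(u_n)|\le C|u_n|$. By (6), $\beta_n(u_n)$ is precompact in $L^1_{\rm loc}$, and hence so is $u_n$. Testing the equations for $T_n(f\vee0)$ and $T_n(f\wedge0)$ with a cutoff gives
$$\int_{|x|>2R}|u_n|\le\int_{|x|>R}|f|+C/R\qquad(R\ge1).$$
So $(u_n)$ is precompact in $L^1$.

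By separability and contraction, a subsequence of $T_n$ converges pointwise on $L^1$ to a map $T$. The graph $A=\{(Tf,f-Tf):f\in L^1\}$ contains $(0,0)$ and inherits (15) for every $\lambda$, and $I+A$ is onto. So its resolvents are everywhere defined order-preserving contractions.

For bounded $f$, passing to the limit gives
$$f-Tf=-\Delta\beta(Tf)+\operatorname{div}F(x,Tf).$$
For general $f$, take its truncations $f_k$. The proof of Lemma 3, applied to $T(f_k\wedge0)\le Tf_k\le T(f_k\vee0)$, shows that $\beta(Tf_k)\to\beta(Tf)$ in $L^1_{\rm loc}$. So the identity holds for all $f\in L^1$. In particular $A$ is single-valued, and it is a realization. ∎
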